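\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}
\title{Minimax Regression on Noisy Manifolds in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theory for manifold regression usually places the predictors on the manifold and holds the ambient dimension $D$ fixed. We study predictors that equal a point of an unknown $d$-dimensional $C^\gamma$ manifold plus Gaussian noise of variance $\tau^2$ in every coordinate. For $\tau$ below a constant, we determine the minimax risk of estimating $E(Y|X)$ jointly in $n$, $D$ and $\tau$, up to powers of $\log n$, whenever $D\ge n\tau^{2\gamma+d-2}$. This includes every $D\ge n$. A Gaussian process on locally enlarged principal subspaces attains the rate adaptively. For a fixed noise level and $D=n^\alpha$, $0<\alpha<1$, we find the exact minimax exponent, which has infinitely many phase transitions. Finally, isotropic Gaussian processes on the raw predictors, which are nearly optimal without noise, have at best logarithmic worst-case rates in high dimensions once the noise vector is as long as the signal.
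\end{abstract}

\section{Introduction}
Low-dimensional geometry is a common explanation for the success of regression when predictors outnumber observations. Measured predictors, however, carry noise in every coordinate. We consider the model
\begin{equation}\label{eq:model}
Y_i=f(Z_i)+\epsilon_i,\qquad X_i=Z_i+\tau\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where the unobserved $Z_i$ are drawn from a distribution on an unknown $d$-dimensional manifold $\M\subset\R^D$, $\epsilon_i\sim N(0,\sigma^2)$, $\xi_i\sim N(0,I_D)$, and all these variables are independent. The target is the regression function $m(x)=E(Y|X=x)$. The noise vector has length about $\tau\sqrt D$, so the predictors can be far from $\M$ even when each coordinate is accurate.

For $\tau=0$, Yang and Dunson \cite{YD} proved that a squared exponential Gaussian process (GP) on $\R^D$ attains the rate $n^{-s/(2s+d)}$, up to logarithms, for H\"older smoothness $s\le2$, with no estimate of $\M$. Later work reached all $s$, unknown $d$ and other priors \cite{Tang,Rosa1,Rosa2}, again with $D$ fixed. Results for predictors in a tube around $\M$ retain the intrinsic rate when the tube shrinks with $n$ \cite{Jiao,Wang}. Random compression was proposed for noisy predictors in \cite{GD}, where the contraction rate is derived for the noiseless features.

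A second line of work allows $D$ to grow. Regression on the factors of a linear factor model is studied in \cite{Fan,Bing}, with error measured against $f(Z)$. That loss contains the term $E\{m(X)-f(Z)\}^2$, which does not decrease with $n$ and hides any smaller estimation error. Recovery of the latent points by local or global principal components is treated in \cite{Feng,Feff}. For Gaussian mixtures, nearly parametric rates are known in fixed dimension \cite{Saha}, and sharp rates are known in high dimension for a fixed number of components \cite{Doss}. We know of no earlier minimax rate for $m$ on a curved manifold with growing $D$.

This paper gives such rates. Theorem \ref{thm:main} covers the whole range $D\ge n$, and every $D$ when the noise is moderately small. Theorem \ref{thm:fixed} treats the opposite situation of a constant noise level and $D<n$. Theorem \ref{thm:iso} shows that the dimension reduction step, which \cite{YD} could omit, is needed for GP regression with standard kernels once there is noise.

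The model, the prior and the main theorems are in Section 2, and adaptation is in Section 3. Section 4 states the auxiliary lemmas and Section 5 proves them. The appendix contains geometric facts (Section 6) and the proofs of the main theorems (Section 7).

\section{Gaussian Processes on Noisy Manifolds}

\subsection{Background}
Fix integers $d\ge1$ and $\gamma\ge3$, a smoothness $0<s\le\gamma-1$, and a sufficiently large constant $L\ge L_0(d,\gamma)$. Put $\bar s=s\wedge1$. For $t>0$, the H\"older norm $\|\cdot\|_{C^t}$ is defined through the derivatives of order strictly less than $t$, and $\|\cdot\|_{C^0}$ is the supremum norm. Let $U$ be the open ball of radius $1/L$ about the origin of $\R^d$.

We describe manifolds by uniform charts, much as in \cite{AL}. The class $\mathcal P_D$ consists of the triples $(\M,G,f)$ in which $\M$ is a compact subset of the unit ball of $\R^D$, $G$ is the law of $Z$ on $\M$, $|f|\le1$, and each $z\in\M$ has a $C^\gamma$ chart $\phi_z:U\to\M$ with $\phi_z(0)=z$ and the following properties.
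\begin{enumerate}
\item[(A1)] The partial derivatives of $\phi_z$ up to order $\gamma$ have Euclidean norm at most $L$. Moreover, $\|\phi_z(u)-\phi_z(u')\|\ge\|u-u'\|/2$ and $\phi_z(U)\supset\M\cap B(z,1/(2L))$.
\item[(A2)] In this chart, $G$ has a density $p_z\ge1/L$ with $\|p_z\|_{C^{(s-1)_+}}\le L$.
\item[(A3)] $\|f\circ\phi_z\|_{C^s}\le L$.
\end{enumerate}
The manifold may span all of $\R^D$. Unless stated otherwise, the constants $c$, $C$ and those in $\lesssim$ and $\asymp$ depend only on $(d,\gamma,s,L,\sigma)$, and \emph{not on $n$, $D$ or $\tau$}. We write $x\lessapprox y$ for $x\le C(\log n)^Cy$.

Let $\|\cdot\|_2$ be the $L_2$ norm under the law of $X$, so that $\|\hat m-m\|_2^2$ is the excess prediction error of $\hat m$. The minimax risk is
\[
\mathcal R(n,D,\tau)=\inf_{\hat m}\sup_{\mathcal P_D}E\|\hat m-m\|_2^2 .
\]
Following \cite{YD}, we truncate posterior draws. With $\bar g=(g\vee-1)\wedge1$, the risk of a data-dependent distribution $\Pi$ is
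\[
R(\Pi)=E\int\|\bar g-m\|_2^2\,d\Pi(g).
\]
A bound on $R(\Pi)$ gives a contraction rate by Markov's inequality. It also bounds the risk of the estimator $\int\bar g\,d\Pi$ by Jensen's inequality.

\subsection{Bayesian regression on a noisy manifold}\label{se:prior}
Divide the sample into four blocks of size $\lfloor n/4\rfloor$. The prior has tuning parameters $\vartheta=(k,r,h,\ell)$ and is built from the predictors in the first two blocks.
\begin{enumerate}
\item Let $P$ project onto the $k$ leading eigenvectors of the second moment matrix of block 1. Let $\nu^2$ be one plus the largest eigenvalue of that matrix.
\item Tile the range of $P$ by cubes $Q$ of side $h$ and center $t_Q$. Let $I_Q$ be the indices in block 2 with $\|PX_i-t_Q\|\le(k+3)h$. Let $V_Q$ be spanned by the range of $P$ and the vectors
\[
\sum_{i\in I_Q}q(PX_i)X_i,\qquad q\text{ a polynomial of degree less than }r.
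\]
Nothing is added if $r=0$. Write $P_Q$ for the projection onto $V_Q$, and set $W(x)=P_Qx$ when $Px\in Q$.
\item Tile each $V_Q$ by cubes $Q'$ of side $\ell/\nu$ and center $t_{Q'}$. A \emph{cell} is a set $\{x:Px\in Q,\ P_Qx\in Q'\}$. On each cell, let $g$ be a polynomial of degree $\lceil\log n\rceil$ in the coordinates of $\nu(W(x)-t_{Q'})/\ell$. All coefficients are independent $N(0,1)$.
\end{enumerate}
This defines a centered GP. Let $\Pi_\vartheta$ be its posterior given block 3 under the working likelihood $Y_i\sim N(g(X_i),\sigma^2)$. That likelihood is misspecified when $\tau>0$, which our proofs allow for. Block 4 is used to select $\vartheta$.

\subsection{Convergence rate in high dimensions}
Put $b=n^{-1/(2s+d)}$ and $\lambda=\tau^2D/n$, and define
\begin{equation}\label{eq:rate}
\varepsilon^2=\min\Big\{n^{-\frac{2s}{2s+d}},\frac1{n\tau^d}\Big\}+
\begin{cases}
\tau^{2\bar s}\,(\tau^2D/n)^{\frac{2\gamma-2}{2\gamma+d}},&\lambda\le1,\\[3pt]
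\min\{1,\tau^4D/n\}^{\bar s},&\lambda>1.
\end{cases}
\end{equation}
The first term equals $n^{-1}(b\vee\tau)^{-d}$.

\begin{theorem}\label{thm:main}
There is a constant $\tau_0>0$ such that, for all $n\ge8$, $D\ge d+2$ and $0\le\tau\le\tau_0$ with
\begin{equation}\label{eq:cond}
D\ge n\tau^{2\gamma+d-2},
\end{equation}
we have
\[
c\,\varepsilon^2\le\mathcal R(n,D,\tau)\le C(\log n)^C\varepsilon^2 .
\]
Moreover, $\sup_{\mathcal P_D}R(\Pi_\vartheta)\lessapprox\varepsilon^2$ for a suitable $\vartheta$.
\end{theorem}

Condition \eqref{eq:cond} holds whenever $D\ge n$, and it holds for every $D$ if $\tau\le n^{-1/(2\gamma+d-2)}$. There is no upper limit on $D$. The rate tends to zero exactly when $\tau^4D/n\to0$, which permits noise vectors much longer than the diameter of $\M$.

The terms of \eqref{eq:rate} can be read as follows. Noise smooths $m$ at scale $\tau$, so the responses are needed for only about $(b\vee\tau)^{-d}$ parameters. When $\lambda\le1$, the predictors locate the tangent planes up to an angle $\lambda^{(\gamma-1)/(2\gamma+d)}$, and this error lets normal noise leak into the estimated position. When $\lambda>1$, the tangent planes can no longer be located in this way, yet prediction remains possible until $\lambda\asymp\tau^{-2}$. Noise can even lower the minimax risk. For example, if $D=n$, $s=1$ and $\tau=bn^\beta$ with $\beta>0$ small, then \eqref{eq:rate} is polynomially smaller than the noiseless rate.

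\subsection{Convergence rate under fixed noise}
Condition \eqref{eq:cond} fails if $\tau$ is constant and $D/n\to0$. The answer then has a different form.

\begin{theorem}\label{thm:fixed}
Fix $\tau>0$ and $\alpha\in(0,1)$, and let $D=\lceil n^\alpha\rceil$. Let $\kappa>0$ be the unique solution of
\begin{equation}\label{eq:kappa}
2\kappa+\frac{2\gamma}{d}\Big\{\kappa+\sum_{i=0}^\infty(\kappa-i\alpha)_+\Big\}=1-\alpha .
\end{equation}
Then $\mathcal R(n,D,\tau)=n^{-1+\alpha+\kappa+o(1)}$ as $n\to\infty$.
\end{theorem}

The exponent depends on the smoothness of the manifold but not on that of $f$. It is piecewise linear in $\alpha$, with a change of slope at each of the points
\[
\alpha_j=\{1+2j+\gamma j(j+3)/d\}^{-1},\qquad j=1,2,\ldots
\]
For $\alpha\ge\alpha_1$ the risk is $(D/n)^{(4\gamma+d)/(4\gamma+2d)+o(1)}$. This is smaller than \eqref{eq:rate}, so \eqref{eq:cond} cannot be dropped from Theorem \ref{thm:main}.

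The estimator in Theorem \ref{thm:fixed} is least squares over a large net, and we make no computational claim for it. With $D=n^\alpha$ and $\tau=\tau_0n^{-\beta}$, the two theorems give the minimax exponent for all $\alpha>0$ and $\beta\ge0$, except in the triangle where $\beta>0$ and $\alpha+(2\gamma+d-2)\beta<1$. We leave this triangle open. Its area tends to zero as $\gamma$ grows.

\subsection{The need for dimensionality reduction}
Call $\Pi$ \emph{isotropic} if it is a mixture, with arbitrary data-dependent weights, of posteriors of centered GPs with covariances
\[
K(x,x')=\int_{[0,\infty)}e^{-t\|x-x'\|^2}\mu(dt),\qquad \mu\ge0,\quad\mu([0,\infty))\le n,
\]
under the working likelihood above. This includes the posterior in \cite{YD} and squared exponential or Mat\'ern posteriors with any hierarchical or empirical Bayes bandwidth. High-dimensional noise is known to distort such kernel matrices \cite{EK}. The next theorem quantifies the cost for regression.

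\begin{theorem}\label{thm:iso}
Let $\varrho=\min\{1,\tau\sqrt D\}$. Suppose that $n\ge C$, $D\ge(\log n)^3$, $\tau\le(\log n)^{-2}$ and $\varrho\ge1/n$. There is a member of $\mathcal P_D$ under which every isotropic $\Pi$ satisfies
\[
R(\Pi)\ge c\,(\varrho/\log n)^{2s}.
\]
\end{theorem}

For example, let $s\ge1$, $D=n$ and $\tau^2=1/D$. The minimax rate is then the noiseless rate $n^{-2s/(2s+d)}$, up to logarithms, while no isotropic posterior improves on $(\log n)^{-2s}$.

\section{Adaptation to dimension, smoothness and noise level}
As in \cite{YD}, tuning parameters can be chosen on held-out data. We use the following form of the standard hold-out inequality.

\begin{lemma}\label{le:cv}
Let $\{\Pi_\vartheta:\vartheta\in\Theta\}$ be a finite family that is independent of $n$ observations from \eqref{eq:model}. Let $\hat\vartheta$ minimize $\sum_i\int\{Y_i-\bar g(X_i)\}^2d\Pi_\vartheta(g)$, summed over these observations. Then
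\[
R(\Pi_{\hat\vartheta})\le4\min_\vartheta R(\Pi_\vartheta)+Cn^{-1}\log|\Theta| .
\]
\end{lemma}

Let $\Theta$ contain all $(k,r,h,\ell)$ with $k\le D\wedge\log n$, $r\le\log n$, and $h,\ell$ powers of two in $[n^{-2},1]$. For $n\ge C$ it contains the choices made in Section \ref{se:upper}. Since $\varepsilon^2\ge1/n$, applying the lemma to block 4 gives the following result.

\begin{corollary}
Under the conditions of Theorem \ref{thm:main}, $\sup_{\mathcal P_D}R(\Pi_{\hat\vartheta})\lessapprox\varepsilon^2$. The procedure does not use $d$, $\gamma$, $s$, $L$ or $\tau$.
\end{corollary}

\section{Auxiliary results}
When analyzing $\Pi_\vartheta$ we write $n$ for the block size, which changes $b$ and $\lambda$ only by constant factors. We also take $n\ge C$, since the upper bounds are trivial otherwise. Put
\[
\delta=\tau\sqrt{1+\lambda},\qquad h_0=(\lambda\wedge1)^{1/(2\gamma+d)}.
\]
Condition \eqref{eq:cond} says that $\tau\le h_0$. The \emph{atlas} is the set of charts centered at a minimal $1/(8L)$-net of $\M$. It has at most $C$ members.

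\subsection{Principal Components}
A bounded number of principal components embeds $\M$. This needs no eigengap, and it holds even when the sample eigenvectors are inconsistent. The effective noise level $\delta$ is familiar from linear spiked models \cite{CZ,AFW}.

\begin{lemma}\label{le:pca}
There are constants $k_0$ and $\delta_0>0$ such that, if $k=k_0\wedge D$ and $\delta\le\delta_0$, the following holds with probability at least $1-C/n$. We have $\nu^2\asymp1+\lambda$, the map $A=\nu P$ satisfies $\|A(z-z')\|\asymp\|z-z'\|$ on $\M$, and the derivatives of $A\phi$ up to order $\gamma-1$ are bounded by $C$ for every $\phi$ in the atlas.
\end{lemma}

\subsection{Posterior Risk}
The next bound replaces the usual prior mass and entropy conditions. Its proof adapts the leave-one-out argument of \cite{FW,MVZ}.

\begin{lemma}\label{le:oracle}
Condition on blocks 1 and 2, and suppose $k,r\le C$. Suppose that some $N\ge1$ cells together contain $X$ with probability at least $1-n^{-2}$. Let $g_0$ vanish off these cells and be, on each of them, a polynomial as in Section \ref{se:prior} whose coefficients have $\ell_1$ norm at most $C$. Then
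\[
R(\Pi_\vartheta)\lessapprox\|g_0-m\|_2^2+N/n .
\]
\end{lemma}

\subsection{Approximate Sufficiency}
Principal components alone lose information at the level $\tau^{2\bar s}$. To go below that level we show that $W(X)$ is nearly sufficient for $Z$. In this subsection we condition on the event in Lemma \ref{le:pca} and assume
\begin{equation}\label{eq:fine}
n^{-1}\le\tau\lesssim h_0\le(\log n)^{-2},\qquad r=\gamma,\qquad h\asymp(h_0\vee b)\log n .
\end{equation}
Then $\nu\asymp1$, $\dim V_Q\le C$, $\tau\lesssim h/\log n$ and $h\to0$. Let $\M_Q=\{z\in\M:\operatorname{dist}(Pz,Q)\le h\}$ and $\tilde m(X)=E\{f(Z)|W(X)\}$.

\begin{lemma}\label{le:local}
With probability at least $1-C/n$, for all $Q$ and all $z,z'\in\M_Q$,
\begin{equation}\label{eq:angle}
\|(I-P_Q)(z-z')\|\le Ch^{\gamma-1}\|z-z'\| .
\end{equation}
\end{lemma}

\begin{lemma}\label{le:suff}
If \eqref{eq:angle} holds, then $\|m-\tilde m\|_2^2\lessapprox\tau^{2\bar s}h^{2\gamma-2}+n^{-2}$.
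\end{lemma}

\begin{lemma}\label{le:approx}
Suppose also that $\tau^{\bar s}>b^s$. Take $\ell\asymp\tau/\log n$ if $\tau>b$, and $\ell\asymp b$ otherwise. Then the assumptions of Lemma \ref{le:oracle} hold with $N\lessapprox(b\vee\tau)^{-d}$ and a function $g_0$ satisfying $\|g_0-\tilde m\|_2^2\lesssim n^{-1}(b\vee\tau)^{-d}$.
\end{lemma}

\subsection{Entropy of Gaussian Mixtures on a Manifold}\label{se:ent}
Here $\tau$ and $\alpha$ are fixed, $D=\lceil n^\alpha\rceil$, and constants may depend on $\tau$ and $\alpha$. Let $\N=N(0,\tau^2I_D)$, and let
\[
e_z(x)=\exp\{\langle z,x\rangle/\tau^2-\|z\|^2/(2\tau^2)\}
\]
be the density of $N(z,\tau^2I_D)$ with respect to $\N$. For measurable $g:\M\to[-1,1]$ put $u_g=\int g(z)e_z\,dG(z)$. Thus $X$ has density $u_1$ and $m=u_f/u_1$. Let $\mathcal U$ be the set of all $u_g$ as $(\M,G)$ ranges over $\mathcal P_D$ and $g$ varies. Define
\[
a_N=N^{-\gamma/d}\prod_{i\ge0}\max\{1,N/D^i\}^{-\gamma/d}.
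\]

\begin{lemma}\label{le:ent}
For every integer $1\le N\le n$, the set $\mathcal U$ has a net in $L_2(\N)$ of radius $C(a_NN^{-1/2}+n^{-1})$ and log-cardinality $\lessapprox ND$.
\end{lemma}

Each factor in $a_N$ comes from one scale of the manifold. The number of relevant scales increases as $D$ decreases, which produces the phase transitions in Theorem \ref{thm:fixed}.

\section{Proofs}

\subsection{Proof of Lemma \ref{le:cv}}
Condition on the family. For one observation let
\[
S_\vartheta=\int\big[\{Y-\bar g(X)\}^2-\{Y-m(X)\}^2\big]d\Pi_\vartheta,\qquad
\Lambda_\vartheta=\int\{\bar g(X)-m(X)\}^2d\Pi_\vartheta\le4 .
\]
Both have the same mean $R_\vartheta$. Given $X$, the residual $Y-m(X)$ is sub-Gaussian with variance proxy $1+\sigma^2$. For $t=1/(4+4\sigma^2)$ this gives $E(e^{-tS_\vartheta}|X)\le e^{-t\Lambda_\vartheta/2}\le1-t\Lambda_\vartheta/4$, so $Ee^{-tS_\vartheta}\le e^{-tR_\vartheta/4}$. The sample means $\bar S_\vartheta$ therefore satisfy $E\max_\vartheta(R_\vartheta/4-\bar S_\vartheta)\le\log|\Theta|/(tn)$. Since $E\bar S_{\hat\vartheta}\le\min_\vartheta R_\vartheta$, the lemma follows.

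\subsection{Proof of Lemma \ref{le:pca}}
Write the $n\times D$ data matrix as $\bX=\bZ+\tau\Xi$. Let $\zeta_i$ be the largest supremum norm of a derivative of order at most $\gamma-1$ of $\langle\xi_i,\phi\rangle$, over $\phi$ in the atlas. At each point, the derivatives up to order $\gamma$ are centered Gaussian with variance at most $L^2$. The Sobolev embedding $W^{1,d+4}(U)\subset L_\infty(U)$ thus gives $E\zeta_i^4\le C$.

Let $S=EZZ^T$, and let $c_*$ be as in Lemma \ref{le:secant}. With probability at least $1-C/n$,
\[
n^{-1}\sum_i\zeta_i^2\le C,\qquad \|\bZ^T\bZ/n-S\|\le c_*/4,\qquad \|\Xi\Xi^T-DI\|\le C(\sqrt{nD}+n).
\]
The first two bounds follow from Chebyshev's inequality, using $E\|\bZ^T\bZ/n-S\|_F^2\le1/n$. The third is the Gaussian covariance bound \cite[Theorem 4.6.1]{V}, valid for all $n$ and $D$ with probability at least $1-2e^{-n}$.

The first bound gives $\|\bZ\Xi^T\|_F\le Cn$. It also gives $\|\Xi v\|\le C\sqrt n$ whenever $v$ is a derivative of order at most $\gamma-1$ of an atlas chart, or a unit secant $(z-z')/\|z-z'\|$. For secants, note that two points within distance $1/(4L)$ lie in a common atlas chart. It follows that
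\[
\bX\bX^T/n=\bZ\bZ^T/n+\lambda I+\Delta,\qquad\|\Delta\|\le C\delta .
\]
All eigenvalues of this matrix lie in $[\lambda-C\delta,1+\lambda+C\delta]$. In particular $\nu^2\asymp1+\lambda$.

Let the columns of $V$ be its $k$ leading eigenvectors, and put $B=n^{-1/2}V^T\bX$. The rows of $B$ are the principal directions multiplied by the square roots of their eigenvalues. Hence $\|Bv\|\le\|Av\|$. Also $\|Av\|\le C\|Bv\|$ if $\lambda>1$, and $\|Av\|\le C\|v\|$ if $\lambda\le1$. In either case $\|Av\|\le C(\|v\|+\tau n^{-1/2}\|\Xi v\|)$, which proves all the upper bounds.

The matrix $\bZ\bZ^T/n$ has trace at most one and rank at most $D$, so its $(k+1)$th eigenvalue is at most $1/k_0$. By Weyl's inequality, $\|(I-VV^T)\bZ\|^2/n\le1/k_0+2\|\Delta\|$. For a unit secant $v$, Lemma \ref{le:secant} now gives
\[
\|V^T\bZ v\|^2/n\ge3c_*/4-1/k_0-2\|\Delta\|\ge c_*/2
\]
when $k_0$ is large and $\delta_0$ is small. Therefore $\|Av\|\ge\|Bv\|\ge\sqrt{c_*/2}-C\tau\ge c$.

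\subsection{Proof of Lemma \ref{le:oracle}}
Take $n+1$ independent observations with prior covariance matrix $\mathbf K$, and let $H=\mathbf K(\mathbf K+\sigma^2I)^{-1}$. Let $\tilde g$ be the posterior mean given all of them. Let $\mu_i$ and $v_i$ be the posterior mean and variance at $X_i$ with observation $i$ left out. The Schur complement formulas give
\[
Y_i-\tilde g(X_i)=(1-H_{ii})(Y_i-\mu_i),\qquad H_{ii}=v_i/(v_i+\sigma^2).
\]
Let $E_i$ be expectation over $Y_i$ given all predictors and the other responses. Since $|m|\le1$, the quantity $E_i(Y_i-\bar\mu_i)^2$ is at most $5+\sigma^2$ and at most $E_i(Y_i-\mu_i)^2$. Using $1\le(1-H_{ii})^2+2H_{ii}$, we obtain
\[
E_i(Y_i-\bar\mu_i)^2\le E_i\{Y_i-\tilde g(X_i)\}^2+CH_{ii}.
\]
The function $\tilde g$ solves a ridge regression problem, so $\sum_i\{Y_i-\tilde g(X_i)\}^2\le\sum_i\{Y_i-g_0(X_i)\}^2+CN$. Sum over $i$, use exchangeability and subtract $E\{Y-m(X)\}^2$. This yields
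\[
E\{\bar\mu_{n+1}-m(X_{n+1})\}^2\le\|g_0-m\|_2^2+C(N+E\operatorname{tr}H)/n .
\]
The posterior mean square of $\bar g(X_{n+1})-\bar\mu_{n+1}$ is at most $4\wedge v_{n+1}\le(4+\sigma^2)H_{n+1,n+1}$, whose expectation is at most $CE\operatorname{tr}H/n$. Finally $\operatorname{tr}H\le\operatorname{rank}\mathbf K$. Each occupied cell contributes $\lessapprox1$ to the rank, and the expected number of occupied cells is at most $N+1$.

\subsection{Proof of Lemma \ref{le:local}}
With probability at least $1-1/n$, every $i$ in block 2 satisfies $\tau\|P\xi_i\|\le C\tau\sqrt{\log n}=o(h)$. Work on this event. At most $Ch^{-d}\le Cn$ sets $\M_Q$ are nonempty, so it suffices to treat one of them with further failure probability $Cn^{-2}$.

Fix $z_0\in\M_Q$ and apply Lemma \ref{le:graph} to $P$ with $\gamma'=\gamma$, obtaining $T$ and $\Psi$. Let $p$ be the vector of monomials of degree less than $\gamma$ in $d$ variables. By Taylor's theorem there is a matrix $H$ such that, for $\|u\|\le Ch$,
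\[
\Psi(u)=Hp(u/h)+\mathcal E(u),\qquad\|\mathcal E(u)\|\le Ch^\gamma,\quad\|\nabla\mathcal E(u)\|\le Ch^{\gamma-1}.
\]
The set $I_Q$ contains every $i$ with $\|Z_i-z_0\|\le h$, and all its members satisfy $\|Z_i-z_0\|\le Ch$. Put $u_i=TP(Z_i-z_0)$, $\tilde u_i=TP(X_i-z_0)$ and
\[
\Gamma=\frac1{nh^d}\sum_{i\in I_Q}p(u_i/h)\,p(\tilde u_i/h)^T .
\]
Note that $nh^d\ge n^c$. By Bernstein's inequality, $|I_Q|\le Cnh^d$, and the matrix
\[
\frac1{nh^d}\sum_{i:\|Z_i-z_0\|\le h}p(u_i/h)p(u_i/h)^T
\]
is within $o(1)$ of its mean. That mean dominates the positive definite matrix $c\int_{\|v\|\le c}p(v)p(v)^Tdv$. Adding the other indices in $I_Q$ increases the matrix, and replacing $u_i$ by $\tilde u_i$ in the second factor changes it by $o(1)$. Hence $\|\Gamma^{-1}\|\le C$.

The columns of $\sum_{i\in I_Q}X_i\,p(\tilde u_i/h)^T$ lie in $V_Q$. Applying $I-P_Q$ to this matrix gives
\[
\|(I-P_Q)H\Gamma\|\le Ch^\gamma+\Big\|\frac{\tau}{nh^d}\sum_{i\in I_Q}(I-P)\xi_i\,p(\tilde u_i/h)^T\Big\| .
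\]
Given all the $Z_i$ and $P\xi_i$, each column of the last matrix is centered Gaussian with covariance at most $C\tau^2(nh^d)^{-1}I_D$. With probability at least $1-n^{-2}$, the squared norm of the matrix is therefore at most $C\lambda h^{-d}\log n\le Ch^{2\gamma}$. Thus $\|(I-P_Q)H\|\le Ch^\gamma$, and $\|(I-P_Q)\nabla\Psi(u)\|\le Ch^{\gamma-1}$ for $\|u\|\le Ch$. Integrating along a segment proves \eqref{eq:angle}.

\subsection{Proof of Lemma \ref{le:suff}}
Let $\rho=C_0\tau\sqrt{\log n}\le h$ and $\mathcal A=\{\|PX-PZ\|\le\rho\}$. For $C_0$ large, $\Pr(\mathcal A^c)\le n^{-2}$. Conditioning additionally on $\mathcal A$ changes $m(X)$ by at most $2\Pr(\mathcal A^c|X)$, and changes $\tilde m(X)$ by at most $2\Pr(\mathcal A^c|W)$. Both changes have mean square $O(n^{-2})$.

The variable $W$ determines $PX$ and $Q$. Given $W$ and $\mathcal A$, the point $Z$ lies in a subset of $\M_Q$ of diameter at most $C\rho$, on which $f$ oscillates by at most $C\rho^{\bar s}$. Given $Z$ as well, $X-W$ is Gaussian with mean $(I-P_Q)Z$ and covariance $\tau^2(I-P_Q)$. Mutual information is bounded by the largest Kullback--Leibler divergence between two of these Gaussian laws. By \eqref{eq:angle},
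\[
I(Z;X\mid W,\mathcal A)\le Ch^{2\gamma-2}\rho^2/\tau^2\le Ch^{2\gamma-2}\log n .
\]
The left side is the expected divergence between the law of $Z$ given $(X,\mathcal A)$ and its law given $(W,\mathcal A)$. By Pinsker's inequality, the corresponding means of $f(Z)$ differ by at most $C\rho^{2\bar s}h^{2\gamma-2}\log n$ in mean square on $\mathcal A$. The event $\mathcal A^c$ contributes $O(n^{-2})$.

\subsection{Proof of Lemma \ref{le:approx}}
Keep $\rho=C_0\tau\sqrt{\log n}$. The cube $Q$ containing $PX$ is independent of $(I-P)\xi$, so $\|W-P_QZ\|\le\rho$ with probability at least $1-n^{-2}$. Retain the cells for which $Q'$ contains a point $w_0$ with $Pw_0\in Q$ and $\operatorname{dist}(w_0,P_Q\M)\le\rho$. Cover $\M$ by $C(b\vee\tau)^{-d}$ balls of radius $b\vee\tau$. Each ball accounts for at most $C$ cubes $Q$, and for $\lessapprox1$ cubes $Q'$ in each $V_Q$. Hence $N\lessapprox(b\vee\tau)^{-d}$.

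On $\{PX\in Q\}$ we have $\tilde m(X)=\mu(W)$, where
\[
\mu(w)=\int f\,d\pi_w,\qquad d\pi_w(z)\propto e^{-S_w(z)^2/2}dG(z),\qquad S_w(z)=\|w-P_Qz\|/\tau .
\]
Balls of radius $\tau$ centered on $\M$ have mass at least $c\tau^d\ge cn^{-d}$. So if $\operatorname{dist}(w,P_Q\M)\le\rho$, then
\begin{equation}\label{eq:tail}
\int e^{S_w^2/2}d\pi_w=\Big(\int e^{-S_w^2/2}dG\Big)^{-1}\le n^C .
\end{equation}

\emph{Case 1 ($\tau>b$).} Let $t=c/\sqrt{\log n}$ with $c$ small. From $tS\le1/5+5t^2S^2/4$, Jensen's inequality and \eqref{eq:tail}, we get $\int e^{tS_{w_0}}d\pi_{w_0}\le3/2$. Now
\[
\mu(w_0+\zeta)=\frac{\int f(z)\exp\{\zeta^T(P_Qz-w_0)/\tau^2\}\,d\pi_{w_0}(z)}{\int\exp\{\zeta^T(P_Qz-w_0)/\tau^2\}\,d\pi_{w_0}(z)} .
\]
For complex $\zeta$ with $\|\zeta\|\le t\tau$, the denominator is within $1/2$ of one. Thus $\mu$ is holomorphic and bounded by 3 on this ball. By Cauchy's estimates, its Taylor coefficients of degree $j$ in the normalized coordinates of the cell are at most $3(C/\sqrt{\log n})^j$. The Taylor polynomial of degree $\lceil\log n\rceil$ therefore has bounded $\ell_1$ norm and error at most $1/n$ on the cell.

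\emph{Case 2 ($\tau\le b$).} Here $\tau^{\bar s}>b^s$ forces $s>1$. Choose $z_0$ with $\|w_0-P_Qz_0\|\le\rho$. Put $\psi=P_Q\phi_{z_0}$, $F=f\circ\phi_{z_0}$, $p=p_{z_0}$ and $\mathcal E(u,w)=\|w-\psi(u)\|^2/2$. The map $\psi$ is bi-Lipschitz. So on a neighborhood of $(0,\psi(0))$ of constant size, the eigenvalues of $\nabla_u^2\mathcal E$ lie in $[c,C]$. By the implicit function theorem, the minimizer $u_w$ of $\mathcal E(\cdot,w)$ in this neighborhood has bounded derivatives up to order $\gamma-1$ for $\|w-\psi(0)\|\le c$. Define
\[
H(v,w)=\frac{\mathcal E(u_w+\tau v,w)-\mathcal E(u_w,w)}{\tau^2}
=\int_0^1(1-t)\,v^T\nabla_u^2\mathcal E(u_w+t\tau v,w)\,v\,dt .
\]
For $\|v\|\le\log n$ we have $H\asymp\|v\|^2$, and the $w$-derivatives of $H$ up to order $\gamma-2$ are at most $C\|v\|^2$.

Let $w\in Q'$ be within $\rho$ of $P_Q\M$. Then $\|w-\psi(u_w)\|\le\rho$. By \eqref{eq:tail}, $\pi_w$ gives mass at least $1-1/n$ to $\{S_w\le C\sqrt{\log n}\}$. Every point of this set has the form $\phi_{z_0}(u_w+\tau v)$ with $\|v\|\le\log n$. Consequently $\mu(w)$ is within $2/n$ of
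\[
F(u_w)+\tau\,\frac{\int_{\|v\|\le\log n}\big\{\int_0^1v^T\nabla F(u_w+t\tau v)\,dt\big\}\,p(u_w+\tau v)e^{-H(v,w)}dv}{\int_{\|v\|\le\log n}p(u_w+\tau v)e^{-H(v,w)}dv}.
\]
The first term has bounded $C^s$ norm. Since $s-1\le\gamma-2$, the numerator and denominator have bounded $C^{s-1}$ norms in $w$, and the denominator is at least $c$. Taylor expansion of the two terms gives a polynomial with bounded coefficients and error at most $C(b^s+\tau b^{s-1})\le Cb^s$.

In both cases $g_0$ is bounded, so the event $\|W-P_QZ\|>\rho$ contributes only $O(n^{-2})$.

\subsection{Proof of Lemma \ref{le:ent}}
Every element of $\mathcal U$ is a sum of at most $C$ integrals $\int_{[0,1]^d}w(t)e_{\phi(t)}dt$, with $|w|\le C$ and the derivatives of $\phi$ up to order $\gamma$ bounded by $C$. It suffices to cover these integrals. We use the Hermite expansion
\[
e_z=\sum_{q\ge0}\frac{\mathcal H_q(z^{\otimes q})}{\tau^q\sqrt{q!}},
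\]
where $\mathcal H_q$ is a linear contraction from $(\R^D)^{\otimes q}$, with the Frobenius norm, to $L_2(\N)$. It is invariant under permutations of the factors. The terms with $q>\log n$ have total norm at most $C/n$.

\emph{Step 1 (Multiscale decomposition).} Let $N_i=N/D^{i-1}$ for $1\le i\le J$, where $J\le1+1/\alpha$ is the last index with $N_i\ge1$. Put $N_{J+1}=1$. Let $\phi_i$ be the piecewise Taylor polynomial of $\phi$, of degree $\gamma-1$, on a dyadic grid with $\asymp N_i$ cubes. The grids are nested, and grid 1 is the finest. Round the coefficients to multiples of $n^{-C}$. Then $\|\phi-\phi_i\|\le CN_i^{-\gamma/d}$, and $(\phi_1,\ldots,\phi_J)$ takes at most $\exp(CND\log n)$ values.

With $\phi_0=\phi$ and $\phi_{J+1}=0$, write
\[
\phi=\sum_{j=0}^J\Delta_j,\qquad\Delta_j=\phi_j-\phi_{j+1},\qquad\|\Delta_j\|\le CN_{j+1}^{-\gamma/d}.
\]
Expand $\mathcal H_q(\phi^{\otimes q})$ into $(J+1)^q$ terms $\mathcal H_q(\Delta_{j_1}\otimes\cdots\otimes\Delta_{j_q})$, each arranged so that $j_1\le\cdots\le j_q$. There are $\lessapprox1$ distinct index patterns with $q\le\log n$.

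\emph{Step 2 (Each term is low-dimensional or small).} Suppose that, for some $1\le i\le J$, at most $i$ of the indices are less than $i$. On each cube of grid $i$, the product of the other factors is a polynomial in $t$ of degree at most $q\gamma$. As $t$ varies, the term therefore stays in a linear space of dimension at most
\[
CN_i(q\gamma+1)^dD^i\lessapprox ND .
\]
This space is determined by the pattern and by $(\phi_1,\ldots,\phi_J)$.

If there is no such $i$, then $j_1=0$ and $j_{i+1}\le i-1$ for $i=1,\ldots,J$. The term then has norm at most $C^qN_1^{-\gamma/d}\prod_{i=1}^JN_i^{-\gamma/d}=C^qa_N$.

Since $\sum_qC^q/\sqrt{q!}<\infty$, there is a space $\mathcal V$ of dimension $\lessapprox ND$, determined by $(\phi_1,\ldots,\phi_J)$, whose orthogonal projection satisfies
\[
\sup_t\|(I-P_{\mathcal V})e_{\phi(t)}\|\le C(a_N+1/n).
\]

\emph{Step 3 (Sampling the remainder).} The projection of the integral on $\mathcal V$ lies in a bounded ball, which has a $1/n$-net of log-cardinality $\lessapprox ND$. For the remainder we use Maurey's argument \cite{Pisier}. If $t_1,\ldots,t_N$ are independent uniform points, then
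\[
N^{-1}\sum_{l\le N}w(t_l)(I-P_{\mathcal V})e_{\phi(t_l)}
\]
approximates it with root mean square error at most $C(a_N+1/n)N^{-1/2}$. Some choice of the points does as well. The map $z\mapsto e_z$ is Lipschitz on bounded sets, uniformly in $D$. Rounding the $N$ pairs $(w(t_l),\phi(t_l))$ to accuracy $1/n$ costs $C/n$ and leaves at most $\exp(CND\log n)$ possibilities. Multiplying the three counts proves the lemma.

\vskip1em\centerline{\Large\bf Appendix}

\section{Geometric Properties}

\subsection{Secants and Local Coordinates}
Conditions (A1)--(A3) imply $G(B(z,t))\asymp t^d$ for $z\in\M$ and $t\le1$. Hence $\M$ is covered by $Ct^{-d}$ balls of radius $t$. They also give $|f(z)-f(z')|\le C\|z-z'\|^{\bar s}$.

Judging a projection by its effect on secants is an idea used in \cite{BK}. The next lemma shows that every secant direction carries a fixed amount of signal.

\begin{lemma}\label{le:secant}
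There is $c_*>0$ such that $E\langle Z,v\rangle^2\ge c_*$ for every unit secant $v=(z'-z)/\|z'-z\|$ of $\M$.
\end{lemma}
\begin{proof}
Fix a small constant $c_1$. We first find $y\in\M$ with $\langle y-z,v\rangle\ge c_1/2$. If $\|z'-z\|\ge c_1$, take $y=z'$. Otherwise $z'=\phi_z(te)$ with $\|e\|=1$ and $0<t\le2\|z'-z\|$. Taylor's theorem gives $\langle\nabla\phi_z(0)e,v\rangle\ge1/2-Cc_1$, and a second application shows that $y=\phi_z(2c_1e)$ works. Thus $|\langle\cdot,v\rangle|\ge c_1/4$ at $y$ or at $z$. It is at least $c_1/8$ on the ball of radius $c_1/8$ around that point, which has mass at least $c$.
\end{proof}

\begin{lemma}\label{le:graph}
Let $A$ be linear with $\|A(z-z')\|\asymp\|z-z'\|$ on $\M$. Suppose that $A\phi$ has bounded derivatives up to order $\gamma'\in\{\gamma-1,\gamma\}$ for all $\phi$ in the atlas. For each $z_0\in\M$ there are a linear map $T$ into $\R^d$ with $\|T\|\le C$, and a map $\Psi$ from a ball of constant radius in $\R^d$ into $\M$, such that
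\[
z=\Psi(TA(z-z_0))\qquad\text{for all }z\in\M\text{ with }\|z-z_0\|\le c .
\]
The derivatives of $\Psi$ up to order $\gamma'$ are bounded, $\|f\circ\Psi\|_{C^s}\le C$, and $G$ has density $\asymp1$ in these coordinates.
\end{lemma}
\begin{proof}
Write $z_0=\phi(u_0)$ with $\phi$ in the atlas and $\|u_0\|\le1/(4L)$. The Jacobian of $A\phi$ at $u_0$ has singular values at least $c$. Let $T$ be its pseudoinverse. The map $\chi(u)=TA(\phi(u)-z_0)$ has identity Jacobian at $u_0$ and bounded derivatives up to order $\gamma'\ge2$. By the inverse function theorem it is invertible on a neighborhood of constant size, and its inverse has bounded derivatives up to the same order. Take $\Psi=\phi\circ\chi^{-1}$.
\end{proof}

\subsection{A Reference Manifold}\label{se:ref}
For the lower bounds, fix a smooth closed hypersurface $\M_0\subset B(0,1/2)\subset\R^{d+1}$ that coincides with the hyperplane $\{y_{d+1}=0\}$ inside $B(0,1/4)$. Let $y$ have its normalized surface measure $G_0$. The flat part contains the cube $\mathcal C=[-a,a]^d\times\{0\}$, where $a=1/(8\sqrt d)$.

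Let $D'=D-d-1$. Suppose that $\Phi:\M_0\to\R^{D'}$ is supported in $\mathcal C$ and has derivatives of orders $0,\ldots,\gamma$ bounded by $1/2$. Then $Z=(y,\Phi(y))$ satisfies (A1) and (A2) when $L\ge L_0$. To see this, compose the charts of $\M_0$ over its tangent planes with $y\mapsto(y,\Phi(y))$, which does not decrease distances. We write $X=(X',X'')\in\R^{d+1}\times\R^{D'}$. The functions
\[
f_{\omega,\theta}(y)=\omega^{-s}\sin(\omega y_1+\theta),\qquad\omega\ge1,
\]
all satisfy (A3).

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}: upper bound}\label{se:upper}
Take $k=k_0\wedge D$. The events excluded in Lemmas \ref{le:pca} and \ref{le:local} contribute $O(1/n)$ to the risk.

\emph{Step 1 (Principal components only).} We show that $r=0$, $h=1$ and $\ell\asymp b\vee(\delta\wedge1)$ give
\begin{equation}\label{eq:coarse}
R(\Pi_\vartheta)\lessapprox b^{2s}+(\delta\wedge1)^{2\bar s}.
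\end{equation}
We may assume $\delta\le1/\log n$, as the bound is otherwise trivial. On the event of Lemma \ref{le:pca}, $\|A(X-Z)\|\le C\delta\sqrt{\log n}$ with probability at least $1-n^{-2}$. Retain the cells containing a point $x$ with $\|A(x-z_0)\|\le C\delta\sqrt{\log n}$ for some $z_0\in\M$. There are $\lessapprox\ell^{-d}$ of them.

On such a cell, apply Lemma \ref{le:graph} at $z_0$. Let $g_0(x)$ be the Taylor polynomial of $f\circ\Psi$ at zero, of the largest degree less than $s$, evaluated at $TA(x-z_0)$. Its coefficients are bounded. Outside the exceptional event, $\|Z-z_0\|\lesssim\ell\sqrt{\log n}$ and hence $|g_0(X)-f(Z)|\lessapprox\ell^s+\delta$. Since $\|g_0-m\|_2^2\le E\{g_0(X)-f(Z)\}^2$ and $\ell^{-d}/n\lesssim b^{2s}$, Lemma \ref{le:oracle} proves \eqref{eq:coarse}.

Note that $b^{2s}\le n^{-1}(b\vee\tau)^{-d}+\tau^{2\bar s}$. The right side of \eqref{eq:coarse} is therefore $\lessapprox\varepsilon^2$ if $h_0>(\log n)^{-2}$, which includes $\lambda>1$. The same is true if $\lambda\le1$ and $\tau^{\bar s}\le b^s$.

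\emph{Step 2 (Enlarged subspaces).} In the remaining case, $h_0\le(\log n)^{-2}$ and $\tau>b^{s\vee1}\ge1/n$. By \eqref{eq:cond} we can choose $r$ and $h$ so that \eqref{eq:fine} holds. Lemmas \ref{le:oracle}--\ref{le:approx} give
\[
R(\Pi_\vartheta)\lessapprox n^{-1}(b\vee\tau)^{-d}+\tau^{2\bar s}(h_0\vee b)^{2\gamma-2}.
\]
If $h_0\ge b$, the right side is $\varepsilon^2$. If $h_0<b$, then $\tau\lesssim b$, and the second term is $\lesssim b^{2s}\lesssim\varepsilon^2$ because $s\le\gamma-1$.

\subsection{Proof of Theorem \ref{thm:main}: lower bound}
We use the following fact twice. Suppose that a uniform sign $w$ multiplies the mean of Gaussian observations whose total squared signal-to-noise ratio is $\varsigma^2$. Its conditional variance is then $\operatorname{sech}^2\Lambda$, where $\Lambda\sim N(w\varsigma^2,\varsigma^2)$ is half the log likelihood ratio. If $\varsigma$ is random with $E\varsigma^2\le1$, then $E|\Lambda|\le2$, so
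\begin{equation}\label{eq:sign}
\Pr(|\Lambda|\le20)\ge0.9 .
\end{equation}
Fix a smooth $\psi$ supported in $(-1,1)^d$ with $\psi(u)=u_1$ on $[-1/2,1/2]^d$. For $h\le a$, place $\asymp h^{-d}$ nonoverlapping cubes of side $2h$ and centers $t_j$ in $\mathcal C$. Put $\psi_j(y)=\psi((y-t_j)/h)$ on $\mathcal C$, and $\psi_j=0$ elsewhere.

\emph{Step 1 (Unknown function).} Let $\Phi=0$, $h=a(b\vee\tau)$ and $f=c(nh^d)^{-1/2}\sum_jw_j\psi_j^2$, with independent uniform signs $w_j$. For small $c$, (A3) holds. Reveal the latent training points. The signs remain independent given the data, and by \eqref{eq:sign} their expected conditional variances are at least a constant. The Bayes risk is therefore at least
\[
c\,(nh^d)^{-1}\sum_jE\big[E\{\psi_j^2(y)|X\}^2\big].
\]
Let $B_j=\{\|X'-t_j\|\le(\sqrt d+1)h\}$. Then $\Pr(B_j)\le Ch^d$, and $E\psi_j^2(y)1_{B_j}\ge ch^d$ because $\tau\le h/a$. By the Cauchy--Schwarz inequality each summand is at least $ch^d$. Hence $\mathcal R\gtrsim n^{-1}(b\vee\tau)^{-d}$.

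\emph{Step 2 (Unknown tangent planes).} We show that
\begin{equation}\label{eq:tangent}
\mathcal R\gtrsim\tau^{2\bar s}h_0^{2\gamma-2}.
\end{equation}
If $h_0<b$, then $\tau<b$ and this follows from Step 1. So assume $h_0\ge b\vee\tau$. Constants $K_1$, $K$ and $c_1$ will be chosen in that order, and we take $\tau_0\le a/(4K)$. Set
\[
h=\max\{ah_0,4K\tau\},\qquad\eta=c_1h_0^\gamma,\qquad\Phi_w=\eta\sum_j\psi_jw_j,
\]
with the $w_j$ independent and uniform on $\{\pm D'^{-1/2}\}^{D'}$. For small $c_1$, Section \ref{se:ref} applies and $\eta\le h$. Let $f=f_{\omega,\theta}$, where $\omega=1$ if $s\ge1$ and $\omega=1/(4K\tau)$ if $s<1$.

Call $y$ good if $\|y-t_j\|_\infty\le h/4$ for some $j$ and $\cos(\omega y_1+\theta)\ge1/2$. By averaging over $\theta$, we can fix $\theta$ so that good points have probability at least $c$. Consider a new observation. Condition on a good latent point $y$, lying in cube $j$, and on $X'$ with $\|X'-y\|\le\tau$. These events have probability at least $c$.

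Let $\mathcal F$ contain all the latent points in $\M_0$, the sample, the new $X$ and the vectors $w_i$ with $i\ne j$. Obtain $\tilde w$ from $w$ by redrawing $w_j$ from its conditional law given $\mathcal F$. Then $(w,\mathcal F)$ and $(\tilde w,\mathcal F)$ have the same law, so for any estimator
\begin{equation}\label{eq:replica}
E\{\hat m(X)-m_w(X)\}^2\ge\tfrac14E\{m_w(X)-m_{\tilde w}(X)\}^2 .
\end{equation}

Put $t=\langle w_j,X''\rangle$ and $\tilde t=\langle\tilde w_j,X''\rangle$. Each is $N(\eta\psi_j(y),\tau^2)$. Given $\mathcal F$, the coordinates of $w_j$ are independent. For each of them,
\[
E\varsigma^2\le C\eta^2(nh^d+1)/(\tau^2D')\le1
\]
when $c_1$ is small, since $nh_0^d\ge1$ and $h_0^{2\gamma+d}\le\lambda$. Also $\Pr(|X''_l|\ge\tau/2)\ge0.6$ for every coordinate $l$. Thus \eqref{eq:sign} gives
\[
E(t-\tilde t)^2=\frac2{D'}\sum_lE\{(X_l'')^2\operatorname{sech}^2\Lambda_l\}\ge c\tau^2 .
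\]
As $E(t-\tilde t)^4\le48\tau^4$, the Paley--Zygmund inequality yields $\Pr(|t-\tilde t|\ge c_0\tau)\ge c_0$ for an absolute constant $c_0>0$.

We now convert this into a difference of regression functions. For $y'\in\M_0$ and real $v$, let
\[
\pi_v(y')=\exp\Big\{\frac{\|X-(y,\Phi_w(y))\|^2-\|X-(y',\Phi_w(y'))\|^2}{2\tau^2}
+\frac{(v-t)\eta\{\psi_j(y')-\psi_j(y)\}}{\tau^2}\Big\}.
\]
Integrals below are with respect to $\tau^{-d}G_0$. Put $\mu(v)=\int f\pi_v/\int\pi_v$. Because $\|\Phi_w(y')\|$ does not depend on $w$, the function $\pi_{\tilde t}$ is $\pi_t$ with $w$ replaced by $\tilde w$. Hence $m_w(X)=\mu(t)$ and $m_{\tilde w}(X)=\mu(\tilde t)$.

Let $I(v)=\int(1+\|y'-y\|^3/\tau^3)\pi_v$. The factor of $\pi_t$ involving $X''$ is a likelihood ratio with mean one, so
\[
E\pi_t(y')\le\exp\{\|y'-y\|/\tau-\|y'-y\|^2/(2\tau^2)\}.
\]
Thus $EI(t)=EI(\tilde t)\le C$, with $C$ independent of $K$. We can therefore choose $K_1$ so that, with probability at least $c_0/2$, we have $|t-\tilde t|\ge c_0\tau$ and
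\[
I(v)\le K_1,\qquad|v-\eta\psi_j(y)|\le K_1\tau
\]
at both $v=t$ and $v=\tilde t$. By convexity these two bounds hold for all intermediate $v$. For such $v$, expanding the exponent shows that $\pi_v\ge e^{-K_1-2}$ on $B(y,\tau)$. Moreover,
\[
\mu'(v)=\frac{\eta}{2\tau^2(\int\pi_v)^2}\iint\{f(y')-f(y'')\}\{\psi_j(y')-\psi_j(y'')\}\pi_v(y')\pi_v(y'').
\]
On $B(y,K\tau)$, both $f$ and $\psi_j$ are increasing functions of the first coordinate alone, with slopes at least $\omega^{1-s}/4$ and $1/h$. Pairs in this ball contribute at least $ce^{-2K_1}\omega^{1-s}\tau^2/h$ to the double integral. The global Lipschitz constants are at most $\omega^{1-s}$ and $C/h$. The other pairs therefore contribute at most $CK_1^2K^{-1}\omega^{1-s}\tau^2/h$ in absolute value.

For $K$ large we conclude that $\mu'(v)\gtrsim\omega^{1-s}\eta/h$. So with probability at least $c_0/2$,
\[
|m_w(X)-m_{\tilde w}(X)|\gtrsim\tau\omega^{1-s}\eta/h\asymp\tau^{\bar s}h_0^{\gamma-1}.
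\]
Together with \eqref{eq:replica}, this proves \eqref{eq:tangent} and completes the case $\lambda\le1$.

\emph{Step 3 (Unknown orientation).} Let $\lambda>1$ and $D_1=D-d$. Take the isometric copy $Z=(y_1w,y_2,\ldots,y_{d+1})$ of $\M_0$, with $w$ uniform on $\{\pm D_1^{-1/2}\}^{D_1}$. Reveal the training points in $\M_0$ and all coordinates of the new point $y$ except $t=y_1$.

Each of the first $D_1$ coordinates of the $n+1$ predictors, divided by $\tau$, is an independent draw from $\frac12N(v_t,I)+\frac12N(-v_t,I)$. Here
\[
v_t=(y_{11},\ldots,y_{n1},t)/(\tau\sqrt{D_1}),\qquad\|v_t\|^2\le C/\lambda .
\]
The density of this mixture relative to $N(0,I)$ is $e^{-\|v_t\|^2/2}\cosh\langle v_t,x\rangle\ge c$. The $\chi^2$ divergence between the mixtures at $t$ and $t'$ is therefore at most
\[
C\sum_{q\ge1}\|v_t^{\otimes2q}-v_{t'}^{\otimes2q}\|^2/(2q)!\le C\lambda^{-1}\|v_t-v_{t'}\|^2 .
\]
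The total Kullback--Leibler divergence is at most $C(t-t')^2/(\tau^2\lambda)$. For $\Delta=c\min\{1,\tau\sqrt\lambda\}$, the laws at $t$ and $t+\Delta$ are thus within $1/2$ in total variation.

Take $f=f_{\omega,0}$, with $\omega=1$ if $s\ge1$ and $\omega=\pi/\Delta$ otherwise. Le Cam's two-point bound, integrated over $y\in\mathcal C$, gives $E\{\hat m(X)-f(Z)\}^2\ge c\Delta^{2\bar s}$ for every estimator. If $w$ is known, $y_1$ can be estimated with error $N(0,\tau^2)$, so $E\{m_w(X)-f(Z)\}^2\le C\tau^{2\bar s}$. Subtracting,
\[
\mathcal R\ge c\min\{1,\tau^2\lambda\}^{\bar s}-C\tau^{2\bar s}.
\]
Since $h_0=1$, \eqref{eq:tangent} gives $\tau^{2\bar s}\lesssim\mathcal R$. Hence $\mathcal R\gtrsim\min\{1,\tau^2\lambda\}^{\bar s}$, as required.

\subsection{Proof of Theorem \ref{thm:fixed}}
We use the notation of Section \ref{se:ent}, with $N=\lceil n^\kappa\rceil$. Equation \eqref{eq:kappa} says that $a_N^2/N\asymp ND/n$.

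Let $u$ be a positive mixture of the $e_z$, $\|z\|\le1$, with total mass in $[c,1]$. Jensen's inequality gives $\int u^qd\N\le e^{Cq^2}$ for $|q|\ge1$. Hence
\begin{equation}\label{eq:flat}
|\log u|\le C\sqrt{\log n}\quad\text{outside a set of $\N$-measure }n^{-4}.
\end{equation}
By the Cauchy--Schwarz inequality and the same moment bound, these exceptional sets contribute $O(n^{-2})$ to each integral below.

\emph{Step 1 (Upper bound).} Consider the truncated ratios $\overline{u/u'}$ with $u,u'$ in the net of Lemma \ref{le:ent}, setting $u/0=0$. Separating the cases $|u'-u_1|\le u_1/2$ and $|u'-u_1|>u_1/2$ gives
\[
|\overline{u/u'}-m|\le\min\big\{2,\ 4(|u-u_f|+|u'-u_1|)/u_1\big\}.
\]
By \eqref{eq:flat}, some ratio has squared error at most $n^{o(1)}ND/n$. Lemma \ref{le:cv}, applied to point masses at the ratios, yields $\mathcal R\le n^{o(1)}ND/n$.

\emph{Step 2 (A multiscale packing).} Fix $\kappa'$ slightly larger than $\kappa$ and let $N'=n^{\kappa'}$. Put $N_i=N'/D^{i-1}$ for $1\le i\le J$, where $J$ is the last index with $N_i\ge1$. Split $\R^{D'}$ into blocks $0,\ldots,J$ of dimension $D_0=\lfloor D'/(J+1)\rfloor$, leaving any remaining coordinates unused.

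Divide $\mathcal C$ into $\asymp N_J$ congruent cubes, which form level $J$. Divide the concentric half-size cube of each cube of level $i+1$ into $\asymp D$ congruent cubes, which form level $i$. At each division use at most $D_0$ pieces. Level $i$ then has $\asymp N_i$ cubes of side $\asymp N_i^{-1/d}$.

For a cube $Q$, let $\iota(Q)\le D_0$ be its position among its siblings. Let $\chi_Q\ge0$ be a rescaled fixed smooth bump, supported in $Q$ and equal to one on its half-size cube. With $\mathbf e_l$ the coordinate vectors, define the blocks of $\Phi_w$ by
\[
\Phi^{(i)}=cN_i^{-\gamma/d}\sum_{Q\text{ of level }i}\chi_Q\mathbf e_{\iota(Q)}\quad(1\le i\le J),\qquad
\Phi^{(0)}=cN_1^{-\gamma/d}\sum_{Q\text{ of level }1}\chi_Qw_Q,
\]
where $w_Q\in\{\pm D_0^{-1/2}\}^{D_0}$. For small $c$, Section \ref{se:ref} applies. Fix a smooth $f:\M_0\to[0,1]$ that equals one on $\mathcal C$ but not everywhere. Let $u^w\in\mathcal U$ be the mixture $u_g$ with $g=1\{y\in\mathcal C\}$.

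For a cube $Q$ of level 1, let $\iota_1,\ldots,\iota_J$ be the positions of $Q$ and its ancestors. The monomials
\[
\tau^{-J-1}x^{(0)}_lx^{(1)}_{\iota_1}\cdots x^{(J)}_{\iota_J},
\]
indexed by $(Q,l)$, are orthonormal in $L_2(\N)$. The inner product of such a monomial with $e_z$ is its value at $z$. On the manifold this value vanishes unless $y\in Q$. Its inner product with $u^w$ is therefore $w_{Q,l}$ times a number $\asymp a_{N'}/N'$ that does not depend on $w$.

By the Varshamov--Gilbert lemma there are $\exp(cN'D)$ arrays $w$ with $\sum_Q\|w_Q-w_Q'\|^2\ge cN'$ for every distinct pair. Bessel's inequality gives $\|u^w-u^{w'}\|^2_{L_2(\N)}\ge ca_{N'}^2/N'$.

Write $u_1^w$ for the density of $X$. Neither $u_1^w-u^w$ nor the positive mixture $u_{1-f}$ depends on $w$. Since $1-m_w=u_{1-f}/u_1^w$,
\[
|m_w-m_{w'}|=\frac{u_{1-f}\,|u^w-u^{w'}|}{u_1^wu_1^{w'}}.
\]
For $\kappa'$ close to $\kappa$ we have $a_{N'}^2/N'\ge1/n$. By \eqref{eq:flat}, the $m_w$ are thus separated by $n^{-o(1)}a_{N'}^2/N'$ in squared $L_2(\N)$ distance.

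\emph{Step 3 (Information bound).} We follow the method of \cite{YB}. Reveal for each observation whether $y\in\mathcal C$. If not, its law does not depend on $w$. If so, $Y\sim N(1,\sigma^2)$ is independent of $X$. The Kullback--Leibler divergence of one observation between $w$ and $w'$ is therefore at most $\int(u^w-u^{w'})^2/u^{w'}d\N$.

Cover the packing using Lemma \ref{le:ent} at $N$, doubling the radius so that the centers belong to the packing. Compare the law of the sample with the uniform mixture over the centers. By \eqref{eq:flat}, the mutual information between a uniform $w$ and the sample is at most
\[
n^{o(1)}(ND+na_N^2/N)=n^{o(1)}ND=o(N'D).
\]
By Fano's inequality, every estimator with values in $[-1,1]$ has worst-case squared $L_2(\N)$ risk at least $n^{-o(1)}a_{N'}^2/N'$. Truncating an estimator cannot increase its risk, and \eqref{eq:flat} transfers the bound to $\|\cdot\|_2$. Letting $\kappa'\downarrow\kappa$ completes the proof.

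\subsection{Proof of Theorem \ref{thm:iso}}
Take $\Phi=0$ and $f=f_{\omega,0}$, with $\omega$ chosen below. Consider the event that $\sum_iY_i^2\le Cn$ and that the new predictor satisfies $\|X''-X_i''\|\ge\tau\sqrt D$ for all $i$. It has probability at least $1/2$ and is independent of the new latent point $y$.

On this event, fix the sample, the new noise vector, and all coordinates of $y\in\mathcal C$ except $t=y_1$. For any admissible covariance, the posterior mean at $X$ is $M(t)=\sum_i\beta_iK(X,X_i)$, where $\beta=(\mathbf K+\sigma^2I)^{-1}(Y_i)_{i\le n}$. Thus $\sum_i|\beta_i|\le Cn$. We have $\|X-X_i\|^2=(t-t_i)^2+d_i^2$ with $t_i$ real and $d_i\ge\varrho$. This has positive real part when $|\operatorname{Im}t|<\varrho$. Hence $M$ is holomorphic and bounded by $Cn^2$ in that strip.

Split $[-a,a]$ into $\lceil1/\varrho\rceil$ equal intervals. On each, the Taylor polynomial of degree $q=\lceil C_1\log n\rceil$ at the midpoint approximates $M$ within $Cn^28^{-q}$. The resulting piecewise polynomial changes sign at most $N=(q+1)\lceil1/\varrho\rceil$ times. Choose $\omega\asymp N$ so that $[-a,a]$ consists of $2N$ periods of $f$. Since $\varrho\ge1/n$, we can take $C_1$ so large that $Cn^28^{-q}\le\omega^{-s}/4$.

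On at least half of the periods the piecewise polynomial keeps one sign. Consider a period on which it is nonnegative, the other case being symmetric. There $M\ge-\omega^{-s}/4$, while $f\le-\omega^{-s}/2$ on a third of the period. A Gaussian posterior draw is at least its mean with probability $1/2$ or more. In that case $\bar g(X)-f(Z)\ge\omega^{-s}/4$ on this third.

The resulting lower bound on the integral over $t$ is uniform in the covariance, so it holds for every mixture. Integrating over the remaining variables gives
\[
E\int\{\bar g(X)-f(Z)\}^2d\Pi(g)\ge c\,\omega^{-2s}.
\]
Evaluating $f_{\omega,0}$ at $X'$ shows that $E\{m(X)-f(Z)\}^2\le\omega^{-2s}(\omega\tau)^2$. Here $\omega\tau\lesssim(\tau\vee D^{-1/2})\log n\to0$. Subtracting yields $R(\Pi)\gtrsim\omega^{-2s}\asymp(\varrho/\log n)^{2s}$.

\end{document}
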